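\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\L}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\del}{\partial}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\Hom}{{\operatorname{Hom}}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\Ann}{{\operatorname{Ann}}}
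\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\MGL}{{\operatorname{MGL}}}
\newcommand{\MU}{{\operatorname{MU}}}
\newcommand{\DM}{{\operatorname{DM}}}
\newcommand{\Real}{{\operatorname{Re}}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\odd}{{\mathrm{odd}}}

\begin{document}

\title[Torsion motives of arbitrary level]{Algebraic cobordism, Rost motives and torsion motives of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-level of a torsion Chow motive, introduced by Vishik, is the analog of the chromatic type of a finite spectrum. We show that, over any field of characteristic zero, there is a torsion Chow motive of $p$-level exactly $n$ for every prime $p$ and every $n\ge1$. In particular, there are Chow motives over $\C$ with non-zero singular cohomology whose $K$-motive is zero. The construction uses the tensor product of two Rost motives with disjoint ramification on a blow-up of $\P^{n+1}$.
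\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
A {\em torsion motive} is a Chow motive whose identity map is killed by a positive integer. The first examples were found by Gorchinskiy-Orlov \cite{GO}, as summands of surfaces with $p_g=0$, and a general theory has been developed by Vishik \cite{Vishik1}. In characteristic zero, a Chow motive $N$ lifts, uniquely up to isomorphism, to a motive for the algebraic cobordism $\Omega^*$ of Levine-Morel \cite{LevineMorel}. The identity map of this lifting has an annihilator $\Ann(N)$ in the Lazard ring $\L$. Vishik shows that, for a torsion motive, the radical of $\Ann(N)$ is a finite intersection of Landweber's ideals
\[
I(p,n)=(p,v_1,\ldots,v_{n-1}),
\]
and calls the integer $n$ belonging to $p$ the {\em $p$-level} of $N$ \cite[Definition 2.12]{Vishik1}. He proves that a high level puts strong restrictions on the cohomology of $N$, and on the dimension of any variety having $N$ as a summand.

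The first question about this invariant is which values it takes. Its topological counterpart is the type of a finite $p$-local spectrum, and Mitchell \cite{Mitchell} proved that all types occur. Vishik \cite{Vishik2} has carried Mitchell's examples over to the motivic stable homotopy category, where they give compact objects of every level. The motives of these objects are extensions of Tate motives, and a non-zero torsion object of this kind is never a Chow motive. The examples coming from surfaces have level one. As far as we know, no Chow motive of finite level greater than one has been found, for any prime or any field.

Our main goal is to settle the existence problem. We show in theorem~\ref{thm:Main} that, {\em for every field $F$ of characteristic zero, every prime $p$ and every $n\ge1$, there is an integral Chow motive $N$ over $F$ with}
\[
\sqrt{\Ann(N)}=I(p,n).
\]
The Morava $K(m)$-motive of $N$ thus vanishes for all $m<n$, and for $n\ge2$ so does its $K$-motive. It was known that these theories can fail to detect that a motive is non-split, by the examples of Pfister quadrics and Rost motives \cite{BT, SechinSemenov}. Those examples require a field which is not algebraically closed (see the discussion in \cite{Gorchinskiy}), and the motives in them do not become zero.

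There are two parts to the construction. In the first, we produce a Chow motive $M$ over $\overline\Q$ which becomes a summand of a sum of Tate motives on inverting any one of $p,v_1,\ldots,v_{n-1}$, but whose topological $K(n)$-homology has an odd class. The first property is inherited from Rost motives of symbols of degree $n+1$, which we spread out over a rational variety $W$ of dimension $n+1$. The odd class appears because we use two symbols with disjoint ramification, so that $W$ has two ends. The use of disjoint ramification goes back to Artin-Mumford \cite{AM} and, in higher degree, to Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. An arbitrary compactification of a family of norm varieties would bring in motives over which we have no control. We show instead that the boundary motive of our family is mixed Tate, and obtain $M$ by truncating the boundary with respect to weights; for this way of making pure motives, compare Wildeshaus \cite{Wildeshaus}. In the second part, we remove the Tate motives by applying a Young symmetrizer to a tensor power of $M$. This is J. Smith's method for constructing finite spectra of type $n$ (see \cite{HopkinsSmith} and \cite[Appendix C]{Ravenel}).

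In the first section, we recall what we need on $\MGL$-modules and weights. In section~\ref{sec:Rost}, we extend Rost motives from the generic point to a base variety, and in section~\ref{sec:Torus} we compute the contribution of the generic symbol on a torus. The motive $M$ is constructed in section~\ref{sec:Pure} and its odd class is found in section~\ref{sec:Odd}. The last section contains the proof of the main theorem.

\section{Cobordism motives and weights}\label{sec:Weights}
We fix a prime $p$ and an integer $n\ge1$, and set
\[
d=n+1,\qquad b=\frac{p^n-1}{p-1},\qquad I=I(p,n),\qquad v_0=p.
\]
All fields have characteristic zero, and $k$ denotes $\overline\Q\subset\C$. Until theorem~\ref{thm:Main}, the ring $\L$ and all cohomology theories are localized at $p$.

For a scheme $S$ essentially of finite type over a field, let $\sD(S)$ be the stable $\infty$-category of $\MGL$-modules over $S$, and $\DM(S)$ that of modules over motivic cohomology. We write $\one$ for the unit, and set
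\[
A\{i\}:=A(i)[2i],\qquad \Hom^*(A,A'):=\oplus_i\Hom(A,A'\{i\}).
\]
We use the six operations, localization, Nisnevich descent and continuity for these categories \cite{CD}. If $i$ is a closed immersion of smooth schemes of codimension $c$ and $A$ is dualizable, the orientation gives $i^!A\cong i^*A\{-c\}$. For a variety $f:S\to\Spec F$, we write
\[
\Gamma(S,A):=f_*A,\qquad \Gamma_c(S,A):=f_!A;
\]
these are motives over $F$. Extension of scalars gives a tensor functor $H:\sD(S)\to\DM(S)$. It commutes with $f^*$, $f_!$ and $f_*$, since these preserve colimits and $H$ is the tensor product with a colimit of dualizable objects from the base field.

An object of $\sD(F)$ or $\DM(F)$ is {\em pure} if it is a summand of a finite sum of objects $M(X)\{i\}$, with $X$ smooth and projective over $F$. The pure objects of $\DM(F)$ are the Chow motives. Those of $\sD(F)$ are the $\Omega^*$-motives, as the comparison map $\Omega^*\to\MGL^{2*,*}$ of \cite{LevineMorel, Levine1} is an isomorphism \cite{Levine2, Hoyois}. In particular $\Hom^*(\one,\one)=\L$ over every field. On pure objects $H$ is full, and an endomorphism killed by $H$ is nilpotent \cite[\S2]{VishikYagita}.

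We have $\Hom(P,P'[j])=0$ for pure $P,P'$ and $j>0$. By resolution of singularities and \cite[\S4.3]{Bondarko1}, the compact objects of $\sD(F)$ and of $\DM(F)$ therefore carry bounded weight structures, whose hearts consist of the pure objects. We give $P[j]$ weight $j$ for $P$ pure. Thus each compact $P$ has a {\em weight decomposition} $P_{\le0}\to P\to P_{\ge1}$, and there are no non-zero maps from objects of weights $\le0$ to objects of weights $\ge1$. The functor $H$ preserves weights and duality reverses them.

\begin{definition}
An object of $\sD(S)$ or $\DM(S)$ is {\em split} if it is a finite sum of objects $\one\{i\}$. It is {\em Tate} if it lies in the thick subcategory generated by the split objects, and {\em ind-Tate} if it lies in the localizing subcategory they generate.
\end{definition}

Over a field, a summand of a split object is split, and the weight structure restricts to the Tate objects, with the split objects as heart. A compact ind-Tate object is Tate.

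\begin{lem}\label{lem:Factor} The following hold in both $\sD$ and $\DM$.
\begin{enumerate}
\item Let $Q$ be a Tate object over $k$ of weights $\le0$. Each map from $Q_F$ to a pure object over an extension $F$ of $k$ factors through a split object.
\item A map of pure objects over $k$ which factors through a Tate object factors through a split object. In particular, a pure Tate object is split.
\end{enumerate}
\end{lem}

\begin{proof} We take weight decompositions inside the Tate objects. For (1), $Q$ is a summand of $Q_{\le0}$, and there is a triangle $Q_{\le-1}\to Q_{\le0}\to Q_0$ with $Q_0$ split. A map to a pure object vanishes on $(Q_{\le-1})_F$. For (2), a map from a pure object to a Tate object $Q$ lifts to $Q_{\le0}$, and we apply (1).
\end{proof}

The next argument is a case of Bondarko's method of detecting weights \cite{Bondarko2}.

\begin{lem}\label{lem:Detect} Let $P\in\sD(k)$ be compact. If $HP$ is ind-Tate, then $P$ is Tate.
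\end{lem}

\begin{proof} The object $HP$ is compact, hence Tate. We may assume that $P$ has weights in $[0,m]$, and use induction on $m$. If $m=0$, then $HP\cong HQ$ with $Q$ split, and this isomorphism lifts to an isomorphism $P\cong Q$.

Let $m>0$. A weight decomposition of $HP$ by Tate objects gives a split $Q$ and a map $u:HQ\to HP$ whose cone has weights $\ge1$. The map $u$ factors through $H(P_{\le0})$, and $P_{\le0}$ is pure, so $u$ lifts to a map $Q\to P$. Its cone $P'$ has weights in $[0,m]$, and $HP'$ is Tate of weights $\ge1$. By induction, it suffices to see that $P'$ has weights $\ge1$.

Let $P''$ be the fiber of $g:P'_{\le0}\to P'$; it has weights $\ge0$. As $Hg=0$, the identity of $H(P'_{\le0})$ lifts to $HP''$, and hence to $H(P''_{\le0})$. By fullness we obtain a composition
\[
\varphi:P'_{\le0}\to P''_{\le0}\to P'_{\le0}
\]
of maps of pure objects with $H\varphi=\id$ and $g\varphi=0$. Then $\varphi$ is invertible, so $g=0$ and $P'$ is a summand of $P'_{\ge1}$.
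\end{proof}

\section{Rost motives in families}\label{sec:Rost}
We begin by stating the three results on Rost motives that we use. Let $F$ be a field containing $k$, write $k_*(F)=K^M_*(F)/p$, and let $\alpha\in k_d(F)$ be a non-zero symbol.

\begin{enumerate}
\item[(R1)] (Rost, Voevodsky; see \cite{SJ, Voevodsky, KM}.) There is a smooth projective geometrically connected variety $Y_\alpha$ such that, for each extension $F'/F$, we have $\alpha_{F'}=0$ if and only if $Y_{\alpha,F'}$ has a zero-cycle of degree prime to $p$. The motive of $Y_\alpha$ has a summand $R_\alpha$, the {\em Rost motive}, which we regard as a pure object of $\sD(F)$. Up to isomorphism it depends only on $\alpha$, and $R_\alpha^\vee\cong R_\alpha\{1-p^n\}$. Its extension to $F'$ is $R_{\alpha_{F'}}$ if $\alpha_{F'}\ne0$, and is $\oplus_{j=0}^{p-1}\one\{jb\}$ otherwise.
\item[(R2)] (Vishik-Yagita \cite{VishikYagita}, Yagita \cite{Yagita}; see also \cite[\S6]{SechinSemenov}.) The image of
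\[
\Hom^*(\one,R_\alpha)\to\Hom^*(\one,R_{\alpha,\bar F})\cong\L^p
\]
is $\L\cdot\iota+I\cdot\L^p$, where the fundamental class $\iota$ is a member of a basis.
\item[(R3)] (Merkurjev-Suslin \cite[Theorems 1.15 and 2.1]{MS}.) Let $\sX_\alpha\in\DM(F)$ be the motive of the \v Cech simplicial scheme of $Y_\alpha$, and let $\tX_\alpha$ be the cone of $\sX_\alpha\to\one$. Then $H^{*,*}(\tX_\alpha)$ is a free module over $k_*(F)/\operatorname{ann}(\alpha)$. It has a basis of classes $w_\lambda\in H^{i_\lambda,j_\lambda}$, $i_\lambda>j_\lambda$, given by universal expressions in the Milnor operations and the canonical class attached to $\alpha$. In particular, the $w_\lambda$ are compatible with field extensions.
\end{enumerate}
The references state (R2) for the $BP$-cohomology of $R_\alpha$; our form follows by self-duality and extension of coefficients from $BP$ to $\L$. In (R3) we have used that $H^{i+1,j}(\tX_\alpha)$ is $H^{i,j}(\sX_\alpha)$ for $i>j$ and is zero otherwise. Over a field splitting $\alpha$, both $\tX_\alpha$ and $k_*/\operatorname{ann}(\alpha)$ vanish.

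\begin{definition}
Let $S$ be smooth over a field. A {\em family} on $S$ is a dualizable object of $\sD(S)$ whose pull-back to each point of $S$ is pure.
\end{definition}

Families are stable under pull-back, duals and tensor products, and being a family is a local condition for the Nisnevich topology. For relative Chow motives, the following lemma is a standard form of Rost nilpotence (see e.g. \cite[\S3.2]{LavrenovSechin}).

\begin{lem}\label{lem:Family} Let $A,A'$ be families on a smooth connected $S$ with generic point $\eta$.
\begin{enumerate}
\item $\Hom(A,A'[j])=0$ for $j>0$.
\item The map $\Hom^*(A,A')\to\Hom^*(A_\eta,A'_\eta)$ is surjective.
\item A homogeneous $f\in\Hom^*(A,A)$ with $f_\eta=0$ is nilpotent.
\item If $A_\eta\cong A'_\eta$, then $A\cong A'$.
\end{enumerate}
\end{lem}

\begin{proof} For (1) and (2) we may take $A=\one$, and use induction on $\dim S$. Let $Z\subsetneq S$ be closed. Stratifying $Z$ by smooth subschemes, purity and induction show that the cohomology of $A'\{i\}$ with supports in $Z$ vanishes in positive degrees. The localization sequence and continuity now give (1) and (2).

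For (3), we claim that $f_s=0$ for all $s\in S$. If $s$ has codimension one, shrink $S$ around $s$ so that $f$ vanishes off a smooth principal divisor $i:Z\to S$ with generic point $s$. Then $f=i_*g$ for some $g$, and $i^*i_*g=c_1(N_{Z/S})g=0$. Any other $s\ne\eta$ is a codimension one point of a smooth locally closed subscheme, so the claim follows by induction on the codimension. By continuity, $f$ vanishes on the strata of a finite stratification of $S$. It is thus zero on the graded pieces of the resulting finite filtration of $A$, hence nilpotent.

For (4), extend an isomorphism and its inverse by (2), and apply (3).
\end{proof}

\begin{lem}\label{lem:VSplit} Let $R$ be a family on a smooth connected $S$, with generic fiber $R_\alpha$. For each homogeneous $v\in I$, some $v^s\cdot\id_R$ factors through a split object.
\end{lem}

\begin{proof} Let $K$ be the function field of $S$ and let $Q=\oplus_{j=0}^{p-1}\one\{jb\}$. By (R2) and self-duality, there are homogeneous $a\in\Hom^*(Q,R_\alpha)$ and $c\in\Hom^*(R_\alpha,Q)$ such that $f:=v^2-ac$ vanishes over $\bar K$. Since $R_\alpha$ is split over $K(Y_\alpha)$, and maps of split objects do not change under field extension, $f$ vanishes over $K(Y_\alpha)$. By lemma~\ref{lem:Family}(3), some power $f^t$ pulls back to zero on $Y_\alpha$. By adjunction, the composition of $f^t$ with the projection $M(Y_\alpha)\to R_\alpha$ is zero, so $f^t=0$.

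Now extend $a$ and $c$ over $S$. By lemma~\ref{lem:Family}(3) again, $(v^2-ac)^s=0$ on $S$ for some $s$. Expanding this shows that $v^{2s}\cdot\id_R$ factors through a twist of $Q$.
\end{proof}

\begin{definition}
Let $S$ be a smooth connected $k$-variety with generic point $\eta=\Spec K$. A non-zero symbol $\alpha\in k_d(K)$ is {\em concentrated at $\eta$} if it vanishes over the fraction field of the henselization $\sO^h_{S,s}$ for every $s\neq\eta$.
\end{definition}

For the rest of this section, we fix $S$ and a symbol $\alpha$ concentrated at $\eta$.

\begin{prop}\label{prop:Extend} There is a family $R$ on $S$ with $R_\eta\cong R_\alpha$.
\end{prop}

\begin{proof} Spread out $Y_\alpha$ and its projector to a smooth projective $Y^0\to S^0$, with $S^0\subset S$ open and dense. This defines $R$ on $S^0$, as a summand of the relative motive of $Y^0$.

Suppose that $R$ has been defined on an open $S'\ne S$, and let $s$ be a generic point of $S\setminus S'$. There is a connected \'etale neighborhood $V$ of $s$, with trivial residue extension, whose function field splits $\alpha$. After shrinking, we have an open $S''=S'\cup Z$ of $S$ containing $s$, with $Z=S''\setminus S'$, such that $V$ maps to $S''$ and is an isomorphism over $Z$. By (R1) and lemma~\ref{lem:Family}(4), $R$ is split on $V\times_SS'$. Nisnevich descent allows us to glue $R$ to a split object on $V$, giving a family on $S''$. The process stops after finitely many steps.
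\end{proof}

Let $V_1,\ldots,V_l$ be the neighborhoods used in this proof, and set
\[
Y:=Y^0\amalg V_1\amalg\ldots\amalg V_l.
\]
This is a smooth $S$-scheme of finite type. Let $\sX\in\DM(S)$ be the motive of its \v Cech simplicial scheme $Y_\bullet$, let $\tX$ be the cone of $\sX\to\one$, and set
\[
G:=\sHom(\tX,\one).
\]

\begin{lem}\label{lem:Cech} We have $HR\otimes\tX=0$ and $\tX_\eta\cong\tX_\alpha$. If $V\to S$ is \'etale, $V$ is connected and $k(V)$ splits $\alpha$, then $\tX$ and $G$ vanish on $V$. In particular, $i^*G=0=i^!G$ for the inclusion $i$ of any proper closed subset of $S$.
\end{lem}

\begin{proof} The object $\tX$ vanishes on $Y$. Thus $HR\otimes\tX$ vanishes on $S^0$ and on the $V_j$, which form a Nisnevich cover of $S$. As each $k(V_j)$ splits $\alpha$, the object $\tX_\alpha$ vanishes on $Y_\eta$, so $\tX_\eta\cong\tX_\eta\otimes\tX_\alpha\cong\tX_\alpha$.

Given $V$, take the closure of a zero-cycle of degree prime to $p$ on $Y_{\alpha,k(V)}$. It makes $\one$ a summand of the motive of $Y^0$ over $V\times_SS^0$, so $\tX$ vanishes there. It also vanishes on each $V\times_SV_j$, hence on $V$. The last assertion follows because $\alpha$ is concentrated at $\eta$.
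\end{proof}

The following is a relative form of Voevodsky's description of the Rost motive.

\begin{prop}\label{prop:Filt} The objects $HR$ and $HR^\vee$ lie in the thick subcategory of $\DM(S)$ generated by the $\one\{i\}$ and the $G\{i\}$.
\end{prop}

\begin{proof} By the triangle $G\to\one\to\sHom(\sX,\one)$ and duality, it suffices to show that $HR$ and $HR^\vee$ are finite extensions of objects $\sX\{i\}$. Both are killed by $\otimes\tX$ (for $HR^\vee$, use that it is a summand of $HR^\vee\otimes HR\otimes HR^\vee$). By lemma~\ref{lem:Family}(4), both are split on $Y$. We prove the assertion for every $A$ with
\[
A\otimes\tX=0,\qquad A_Y\cong\oplus_{j=0}^{e-1}\one\{m+jb\},
\]
by induction on $e$. If $e=0$, then $A=A\otimes\sX=0$.

Let $e>0$, and compute $\Hom(A,\one\{m\})=\Hom(A\otimes\sX,\one\{m\})$ by descent along $Y_\bullet$. The motivic cohomology of a smooth connected scheme vanishes in negative weights, and in weight zero it is $\Z_{(p)}$, placed in degree zero. The descent spectral sequence therefore has a single row, which is the cochain complex of the simplicial set $\pi_0(Y_\bullet)$ with coefficients in a local system of rank one. We have $\pi_0(Y_\bullet)=\pi_0(Y_{\bullet,\eta})$. This simplicial set is contractible: as $Y_\alpha$ is geometrically connected, sending a component $Z$ to $Y_\alpha\times_KZ$ is an extra degeneracy.

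Thus there is a map $A\to\one\{m\}$ which, on each component of $Y$, is a unit multiple of the projection. Tensoring with $\sX$ gives $A\to\sX\{m\}$, and the induction hypothesis applies to its fiber.
\end{proof}

\section{The generic symbol}\label{sec:Torus}
Let $T=\G_m^d$ over $k$, with coordinates $x_1,\ldots,x_d$, and let $\alpha=\{x_1,\ldots,x_d\}$. This symbol is non-zero, as one sees by taking residues. The residue field of a non-generic point of $T$ has cohomological dimension less than $d$, so $\alpha$ is concentrated at the generic point. In this section, we show that the associated object $\Gamma(T,G)$ is ind-Tate.

For an extension $F/k$, let $C^*(T_F)$ be the cycle complex of $T_F$ with coefficients in $k_*$ \cite{Rost}, graded by codimension. As the $x_i$ are units, we have the subcomplex
\[
\alpha C^*(T_F)=\bigoplus_{t\in T_F}\alpha(t)\cdot k_*(F(t)).
\]

\begin{lem}\label{lem:Cycle} The cohomology of $\alpha C^*(T_F)$ is concentrated in degree zero, where it is the free $k_*(F)$-module generated by $\alpha$.
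\end{lem}

\begin{proof} We prove this for all $d\ge0$ by induction, the case $d=0$ being trivial. Write $T=T'\times\G_m$, $x=x_d$ and $\alpha=\beta\cdot\{x\}$. Pull-back followed by multiplication with $\{x\}$ gives, up to sign, a map of complexes $\beta C^*(T'_F)\to\alpha C^*(T_F)$, and we claim that it is a quasi-isomorphism. Filtering by codimension in $T'_F$, it suffices to show, for the residue field $L$ of a point of $T'_F$, that
\[
0\to\beta k_*(L)\xrightarrow{\cdot\{x\}}\alpha k_*(L(x))\xrightarrow{\del}\bigoplus_y\alpha(y)k_*(L(y))\to0
\]
is exact, where $y$ runs over the closed points of $\G_{m,L}$.

By Milnor's exact sequence, $\del:k_*(L(x))\to\oplus_yk_*(L(y))$ is surjective, with kernel $k_*(L)\oplus k_*(L)\{x\}$. This gives exactness at both ends. Suppose that $\alpha\xi=\gamma_0+\gamma_1\{x\}$ with $\gamma_i\in k_*(L)$. In
\[
k_*(L((x)))=k_*(L)\oplus k_*(L)\{x\},
\]
write $\xi=\xi_0+\xi_1\{x\}$. As $-1$ is a $p$th power, $\{x,x\}=0$. Taking $\xi$ homogeneous, we find $\gamma_0=0$ and $\gamma_1=\pm\beta\xi_0$, which is exactness in the middle.
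\end{proof}

\begin{prop}\label{prop:Torus} Suppose that $S$ contains $T$ as a dense open subscheme, and that $\alpha$ is concentrated at the generic point of $S$. Then $\Gamma(S,G)$ is ind-Tate.
\end{prop}

\begin{proof} By lemma~\ref{lem:Cech} and localization, $\Gamma(S,G)=\Gamma(T,G)$. The same lemma shows that $\tX$ vanishes on the degree $p$ cover of $T$ obtained by adjoining $x_1^{1/p}$. By transfer, $\tX_T$ is killed by $p$, so it is a summand of $\tX_T/p$. The mod $p$ motivic cohomology of a smooth simplicial scheme in a given degree depends only on a finite skeleton. It follows that the motivic cohomology of the pull-backs of $\tX_T$ commutes with passage to generic points.

Thus the homotopy modules of $\Gamma(T,G)$, evaluated on a finitely generated field $F/k$, are given by $H^{*,*}(\tX_{T_F})$. Moreover, we have a coniveau spectral sequence converging to this group, whose $E_1$-term is, up to the usual shifts,
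\[
\bigoplus_{t\in T_F}H^{*,*}(\tX_t).
\]
If $t$ lies over the generic point of $T$, then $\tX_t$ is a base-extension of $\tX_\alpha$. Otherwise $\tX_t=0$ and $\alpha(t)=0$.

For $F=k$ only the generic point contributes, so the classes $w_\lambda$ of (R3) extend uniquely over $T$. For general $F$, multiplication by $w_\lambda$ maps the coniveau spectral sequence for the motivic cohomology of $T_F$ to the one above. This gives a map of complexes $C^*(T_F)\to E_1$ for each $\lambda$. By (R3), applied at each point, these induce
\[
\bigoplus_\lambda\alpha C^*(T_F)\cong\bigoplus_\lambda C^*(T_F)/\operatorname{ann}(\alpha)\xrightarrow{\sim}E_1.
\]
Lemma~\ref{lem:Cycle} now yields
\[
H^{*,*}(\tX_{T_F})=\bigoplus_\lambda k_*(F)\cdot w_\lambda,
\]
with each summand free.

We use the homotopy $t$-structure on $\DM(k)$ \cite{Deglise}. The zeroth homotopy module of $\one$ is $K^M_*$, so each $w_\lambda$ defines a map from a twist of $k_*$ to the homotopy module of $\Gamma(T,G)$ in degree $j_\lambda-i_\lambda<0$. Isomorphisms of homotopy modules are detected on fields. Hence each homotopy module of $\Gamma(T,G)$ is a sum of twists of $k_*$, and those of non-negative degree vanish. By the Beilinson-Lichtenbaum theorem \cite{Voevodsky}, $k_*$ is the cone of the map $\tau:\one/p\,(-1)\to\one/p$ given by a primitive $p$th root of unity, so it is Tate. Each truncation $\tau_{\ge-m}\Gamma(T,G)$ is therefore ind-Tate, and so is their colimit $\Gamma(T,G)$.
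\end{proof}

\section{The pure motive}\label{sec:Pure}
We now combine two copies of the generic symbol. Choose linear forms $\ell_{a,i}$, for $a=1,2$ and $0\le i\le d$, defining $2d+2$ hyperplanes in general position in $\P^d_k$. Set
\[
\Delta_a:=\{\ell_{a,0}\cdots\ell_{a,d}=0\},\qquad
\alpha_a:=\{\ell_{a,1}/\ell_{a,0},\ldots,\ell_{a,d}/\ell_{a,0}\}.
\]
Then $\alpha_a$ is the generic symbol on the torus $T_a:=\P^d\setminus\Delta_a$.

For each pair $(i,j)$ in turn, blow up the intersection of the strict transforms of $\{\ell_{1,i}=0\}$ and $\{\ell_{2,j}=0\}$. This gives a smooth projective variety $B\to\P^d$, isomorphic to $\P^d$ away from $\Delta_1\cap\Delta_2$, on which the strict transforms $D_a$ of the $\Delta_a$ are disjoint. Set
\[
W_a:=B\setminus D_a\supset T_a,\qquad W:=W_1\cap W_2.
\]
At each stage, the total transform of $\Delta_1\cup\Delta_2$ is a strict normal crossing divisor, and we blow up one of its closed strata. The blow-up and projective bundle formulas show inductively that the ambient variety and all closed strata have split motives. By localization and purity, $\Gamma(W_a,\one)$ and $\Gamma(W,\one)$ are Tate.

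\begin{lem} The symbol $\alpha_a$ is concentrated at the generic point of $W_a$.
\end{lem}

\begin{proof} Let $s\in W_a$ be a non-generic point, with image $x\in\P^d$. Suppose that $x$ lies on exactly $c$ components of $\Delta_a$. The generic points of the strata of $\Delta_a$ are not in $\Delta_1\cap\Delta_2$, and their inverse images lie in $D_a$. Hence $k(x)$ has transcendence degree less than $d-c$. Permuting the $\ell_{a,i}$ changes $\alpha_a$ only by a sign, so
\[
\alpha_a=\pm\{t_1,\ldots,t_c\}\cdot\{u_1,\ldots,u_{d-c}\}
\]
with the $u_i$ units at $x$. The second factor vanishes in
\[
H^{d-c}_{\text{\'et}}(\sO^h_{\P^d,x},\Z/p)=H^{d-c}_{\text{\'et}}(k(x),\Z/p)=0.
\]
By the norm residue isomorphism, $\alpha_a$ vanishes over the fraction field of $\sO^h_{B,s}$.
\end{proof}

Let $R_a$ be the family on $W_a$ given by proposition~\ref{prop:Extend}, and let $G_a$ be the corresponding object $G$. We set
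\[
A:=(R_1\otimes R_2)_{|W}.
\]
With $j:W\to B$ and $i_a:D_a\to B$ the inclusions, localization gives a triangle
\begin{equation}\label{eqn:Boundary}
\Gamma_c(W,A)\to\Gamma(W,A)\xrightarrow{(\rho_1,\rho_2)}\del_1\oplus\del_2;\qquad
\del_a:=\Gamma(D_a,i_a^*j_*A).
\end{equation}

\begin{lem}\label{lem:Bounds} The terms of \eqref{eqn:Boundary} are compact. The object $\Gamma(W,A)$ has weights $\ge0$, and $\Gamma_c(W,A)$ has weights $\le0$.
\end{lem}

\begin{proof} For $f:W\to\Spec k$ we have $f_!A=f_\sharp A\{-d\}$, and $f_\sharp$ preserves compact objects. Also $\Gamma(W,A)$ is the dual of $\Gamma_c(W,A^\vee)\{d\}$. This gives the compactness. For $X$ smooth and projective, lemma~\ref{lem:Family}(1) on $X\times W$ shows that $\Hom(M(X)\{i\},\Gamma(W,A)[m])=0$ for $m>0$. Thus $\Gamma(W,A)$ has weights $\ge0$. The same holds for $A^\vee$, and the remaining assertion follows by duality.
\end{proof}

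\begin{prop}\label{prop:Boundary} The objects $\del_1$ and $\del_2$ are Tate.
\end{prop}

\begin{proof} We treat $\del_1$. By propositions~\ref{prop:Filt} and \ref{prop:Torus}, $\Gamma(W_1,HR_1)$ and $\Gamma(W_1,HR_1^\vee)$ are ind-Tate. They are compact, as in lemma~\ref{lem:Bounds}, hence Tate. By duality, $\Gamma_c(W_1,HR_1)$ is Tate as well. Let $j_1:W_1\to B$ be the inclusion and set $\Psi:=i_1^*j_{1*}HR_1$. Then $\Gamma(D_1,\Psi)$ is Tate, being the cone of $\Gamma_c(W_1,HR_1)\to\Gamma(W_1,HR_1)$.

The object $R_2$ is defined and dualizable on the neighborhood $W_2$ of $D_1$. The projection formula thus gives
\[
H\del_1=\Gamma(D_1,\Psi\otimes (HR_2)_{|D_1}).
\]
Since $G_2$ restricts to zero on $D_1$, proposition~\ref{prop:Filt} shows that $(HR_2)_{|D_1}$ is Tate. Hence $H\del_1$ lies in the thick subcategory generated by the twists of $\Gamma(D_1,\Psi)$, and we conclude by lemma~\ref{lem:Detect}.
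\end{proof}

\begin{definition}
Choose weight decompositions $\del_{a,\le0}\to\del_a\to\del_{a,\ge1}$ by Tate objects. Let $M\in\sD(k)$ be the fiber of the map
\[
\Gamma(W,A)\to\del_{1,\ge1}\oplus\del_{2,\ge1}.
\]
\end{definition}

We write $\del$, $\del_{\le0}$ and $\del_{\ge1}$ for the sums over $a=1,2$. Then $M$ is the fiber product of $\Gamma(W,A)$ and $\del_{\le0}$ over $\del$, so we have triangles
\begin{gather}
\del_{\ge1}[-1]\to M\to\Gamma(W,A),\qquad \Gamma_c(W,A)\to M\to\del_{\le0},\label{eqn:Two}\\
M\to\Gamma(W,A)\oplus\del_{\le0}\to\del.\label{eqn:MV}
\end{gather}

\begin{prop}\label{prop:Pure} The object $M$ is pure. For each homogeneous $v\in I$, some $v^s\cdot\id_M$ factors through a split object.
\end{prop}

\begin{proof} Purity follows from \eqref{eqn:Two} and lemma~\ref{lem:Bounds}. By lemma~\ref{lem:VSplit}, some $v^s\cdot\id_A$ factors through a split object on $W$. As $\Gamma(W,\one)$ is Tate, $v^s$ kills $\Gamma(W,A)$ in the Verdier quotient of the compact objects by the Tate objects. In this quotient $M\cong\Gamma(W,A)$, by \eqref{eqn:Two}. Thus $v^s\cdot\id_M$ factors through a Tate object, and we apply lemma~\ref{lem:Factor}(2).
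\end{proof}

\section{Odd Morava $K$-theory}\label{sec:Odd}
It remains to see that $M$ behaves differently at height $n$. For a field $F\subset\C$, Betti realization is an exact tensor functor $\Real$ from compact objects of $\sD(F)$ to perfect $\MU$-modules, compatible with extension of $F$ inside $\C$. A family $A'$ on a smooth $S$ realizes to a locally constant sheaf of $\MU$-modules on $S(\C)$, with global sections $\Real\,\Gamma(S,A')$; see \cite{Ayoub}. Let $K(n)$ be Morava $K$-theory, as an $\MU$-ring spectrum with $K(n)_*=\F_p[v_n^{\pm1}]$, and set
\[
E_*(P):=\pi_*(K(n)\wedge_\MU\Real\,P).
\]
The ideal $I$ acts by zero on $E_*(P)$. Dimensions are taken over the graded field $K(n)_*$.

The fiber of $A$ at a point $w\in W(\C)$ is a sum of $p^2$ objects $\one\{i\}$, with each $i$ divisible by $b$. The local system $w\mapsto\pi_*\Real\,A_w$ is torsion-free. After inverting $p$ it is a summand of a constant system, by lemma~\ref{lem:VSplit}, so its monodromy is trivial. Parallel transport thus identifies all the $E_*(A_w)$ with one graded vector space $U$. It has dimension $p^2$ and is concentrated in degrees divisible by $2b$. Restriction to a point gives a map
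\[
\epsilon:E_\ev(\Gamma(W,A))\to U,
\]
independent of the point.

\begin{lem}\label{lem:Onto} The map $\epsilon$ is surjective.
\end{lem}

\begin{proof} It is the edge map of the spectral sequence
\[
H^s(W(\C),U_t)\Longrightarrow E_{t-s}(\Gamma(W,A)).
\]
A differential $d_r$, $r\ge2$, can be non-zero only if $2b$ divides $r-1$. For $n\ge2$ we have $b\ge2^n-1\ge d$, so this forces $r>2d$, and all differentials vanish.

For $n=1$, we use the corresponding spectral sequence for $\pi_*\Real\,\Gamma(W,A)$. As $W$ is a surface, the only possible differential on $H^0$ is $d_3$. It vanishes after inverting $p$, by lemma~\ref{lem:VSplit}. Its target is torsion-free, since $B(\C)$ is simply connected and so
\[
H^3(W(\C),\Z)\cong H_1(B(\C),(D_1\cup D_2)(\C))\cong\widetilde H_0((D_1\cup D_2)(\C)).
\]
Thus $\pi_*\Real\,\Gamma(W,A)$ maps onto $\pi_*\Real\,A_w$, whose image spans $U$.
\end{proof}

On the other hand, few elements of $U$ come from the part of $\del_a$ of weights $\le0$. To see this, we approach a vertex of $\Delta_a$ along a curve on which $\alpha_a$ is constant and non-zero.

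\begin{lem}\label{lem:Special} For $a=1,2$, there is a linear map $\sigma_a:E_\ev(\del_a)\to U$ such that
\begin{enumerate}
\item $\sigma_a\circ\rho_a=\epsilon$;
\item the image $U_a$ of $E_\ev(\del_{a,\le0})$ under $\sigma_a$ has dimension at most $p$.
\end{enumerate}
\end{lem}

\begin{proof} We take $a=1$.

\medskip\noindent
{\bf Step 1}: {\em The curve}. Let $o$ be the origin for the coordinates $x_i=\ell_{1,i}/\ell_{1,0}$. As $o\notin\Delta_2$, we may regard $o$ as a point of $D_1\subset W_2$. Let $F=k(y_1,\ldots,y_d)$ be a rational function field, embedded in $\C$ over $k$, and let $\alpha'=\{y_1,\ldots,y_d\}\ne0$. The formula
\[
\gamma(t):=(t^py_1,\ldots,t^py_d)
\]
defines a map $\gamma:C\to W_{2,F}$ on an open neighborhood $C$ of $0$ in $\A^1_F$. We have $\gamma(0)=o$, and we may assume that $C^\circ:=C\setminus\{0\}$ maps to $W_F$.

The pull-back of $\alpha_1$ to $F(t)$ is $\alpha'$. By (R1), after shrinking $C$, the pull-back of $R_1$ to $C^\circ$ is isomorphic to the constant family $R_{\alpha'}$. Thus the pull-back of $A$ extends to the family $A':=R_{\alpha'}\otimes\gamma^*R_2$ on $C$. Its fiber at $0$ is
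\[
A'_0=R_{\alpha'}\otimes(R_2)_o,
\]
where $(R_2)_o$ is split of rank $p$. Transport along $C(\C)$ identifies $E_*(A'_0)$ with $U$.

\medskip\noindent
{\bf Step 2}: {\em The map $\sigma_1$}. Let $i_0:\{0\}\to C$ and $j_0:C^\circ\to C$ be the inclusions. In the localization triangle
\[
A'_0\{-1\}\to A'_0\to i_0^*j_{0*}j_0^*A',
\]
the first map is the first Chern class of a trivial bundle, hence zero. Choose a retraction of the second map. Restriction to $o$, base change along $\gamma$ and this retraction give a morphism in $\sD(F)$
\begin{equation}\label{eqn:Sp}
(\del_1)_F\to (o^*j_*A)_F\to i_0^*j_{0*}j_0^*A'\to A'_0.
\end{equation}
Let $\sigma_1$ be the induced map on $E_\ev$.

Take $z\in E_\ev(\Gamma(W,A))$. Since $E_\odd(A'_0\{-1\})=0$, the pull-back of $z$ to $C^\circ$ extends to a class $z'\in E_\ev(\Gamma(C,A'))$. By the choice of the retraction, $\sigma_1\rho_1(z)$ is the value of $z'$ at $0$. This is the transport of its value at a point of $C^\circ(\C)$, which is $\epsilon(z)$. This proves (1).

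\medskip\noindent
{\bf Step 3}: {\em The bound}. The object $\del_{1,\le0}$ is Tate of weights $\le0$, and $A'_0$ is pure. By lemma~\ref{lem:Factor}(1), the restriction of \eqref{eqn:Sp} to $(\del_{1,\le0})_F$ factors through a split object. Hence $U_1$ lies in the span of the realizations of the elements of $\Hom^*(\one,A'_0)$ defined over $F$. Now $A'_0$ is a sum of $p$ twists of $R_{\alpha'}$. Since $\alpha'\neq0$ and $I$ acts by zero on $U$, (R2) shows that each of these contributes only the line spanned by $\iota$. This proves (2).
\end{proof}

\begin{prop}\label{prop:Odd} $E_\odd(M)\ne0$.
\end{prop}

\begin{proof} By lemma~\ref{lem:Family}(2), the class $\iota\otimes\iota$ extends to a map $z:\one\{i\}\to\Gamma(W,A)$ for some $i$. Evaluating at a complex point over the generic point of $W$, we see that $\epsilon(z)\ne0$. For reasons of weight, $\rho_az$ lifts to $\del_{a,\le0}$. Thus $\epsilon(z)\in U_1\cap U_2$, and
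\[
\dim(U_1+U_2)\le2p-1<p^2=\dim U.
\]

Consider the map
\[
\theta:E_\ev(\del_1)\oplus E_\ev(\del_2)\to U;\qquad \theta(z_1,z_2):=\sigma_1(z_1)-\sigma_2(z_2).
\]
By lemmas~\ref{lem:Onto} and \ref{lem:Special}(1), $\theta$ is surjective and vanishes on the image of $E_\ev(\Gamma(W,A))$. It sends the image of $E_\ev(\del_{\le0})$ onto $U_1+U_2\neq U$. The second map in \eqref{eqn:MV} is therefore not surjective on $E_\ev$, and its cokernel injects into $E_\odd(M)$.
\end{proof}

\section{Torsion motives}\label{sec:Torsion}
We pass from $M$ to a torsion motive by means of J. Smith's idempotent. We include the proof of the property that we need. Let $\Sigma_m$ be the symmetric group.

\begin{lem}\label{lem:Smith} For each $r\ge0$, there are an integer $m\ge1$ and an idempotent $e\in\Z_{(p)}[\Sigma_m]$ with the following property: for a free module $P$ of finite rank over a non-zero commutative $\Z_{(p)}$-algebra, $eP^{\otimes m}=0$ if and only if $P$ has rank at most $r$.
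\end{lem}

\begin{proof} Let $\mu$ be the partition with $r+1$ rows, of lengths
\[
(r+1)(p-1),\ r(p-1),\ \ldots,\ p-1,
\]
and let $m=|\mu|$. Consider the box in the row of length $a(p-1)$ and in column $(c-1)(p-1)+u$, where $1\le c\le a$ and $1\le u\le p-1$. Its hook length is $p(a-c+1)-u$, which is prime to $p$. The Young symmetrizer of $\mu$, divided by the product of the hook lengths, is thus an idempotent $e\in\Z_{(p)}[\Sigma_m]$.

The module $e(\Z_{(p)}^s)^{\otimes m}$ is free, and its formation commutes with extension of scalars. Its rank is the dimension of the Schur module $S_\mu(\Q^s)$, which vanishes exactly when $s\le r$.
\end{proof}

\begin{prop}\label{prop:N} There is a pure object $N\in\sD(k)$ with $E_*(N)\ne0$, such that $\id_N$ is killed by a power of each of $v_0,\ldots,v_{n-1}$.
\end{prop}

\begin{proof} Let $v$ be one of $v_0,\ldots,v_{n-1}$. Consider the graded tensor category of pure objects with morphisms $\Hom^*(-,-)[v^{-1}]$, and take its idempotent completion. The summands of split objects form a tensor subcategory, equivalent to that of finitely generated projective graded $\L[v^{-1}]$-modules. By proposition~\ref{prop:Pure}, $M$ lies in this subcategory. Let $P_v$ be the corresponding module; it has constant rank, as $\L$ is a domain.

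Realization identifies $P_v$ with $\pi_*(\Real\,M)[v^{-1}]$. As $\MU$ is connective and $\pi_0\MU=\Z_{(p)}$ is local, the perfect module $\Real\,M$ is a finite cell module. Its Euler characteristic can be computed either with $K(n)$ or with the graded fraction field of $\pi_*\MU$. Hence, for each $v$, the rank of $P_v$ is
\[
r:=\dim E_\ev(M)-\dim E_\odd(M).
\]
Take $e$ as in lemma~\ref{lem:Smith} for this $r$, and set
\[
N:=eM^{\otimes m}.
\]
Since $P_v$ is locally free of rank $r$, we have $eP_v^{\otimes m}=0$. Thus a power of $v$ kills $\id_N$.

By proposition~\ref{prop:Odd}, $\dim E_\ev(M)\ge r+1$. To deduce that $E_*(N)\ne0$, we must allow for the fact that $K(n)$ is not commutative when $p=2$. For compact $P$, the Postnikov filtration of $K(n)$ gives a natural spectral sequence
\[
\mathcal E^2(P)=\pi_*(H\F_p\wedge_\MU\Real\,P)[v_n^{\pm1}]\Longrightarrow E_*(P).
\]
The product on $K(n)$ gives maps $\mathcal E^s(M)^{\otimes m}\to\mathcal E^s(M^{\otimes m})$. For $s=2$ this is an isomorphism, equivariant for the signed permutation action of $\Sigma_m$. Taking homology over the graded field $K(n)_*$, the same holds for all $s$, including $s=\infty$. The even part of $\mathcal E^\infty(M)$ has dimension at least $r+1$, so $e$ acts non-trivially on its $m$th tensor power. Hence $\mathcal E^\infty(N)\ne0$, and $E_*(N)\ne0$.
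\end{proof}

We now return to integral coefficients, taking the $v_i$ in the integral Lazard ring.

\begin{thm}\label{thm:Main} Let $F$ be a field of characteristic zero, $p$ a prime and $n\ge1$. There are a smooth projective $F$-scheme $X$ and a summand $N$ of its integral Chow motive such that
\[
\sqrt{\Ann(N)}=I(p,n).
\]
That is, $N$ is a $p$-primary torsion motive of $p$-level exactly $n$.
\end{thm}

\begin{proof} After a twist, the object of proposition~\ref{prop:N} is given by an idempotent $\pi\in\Omega^*(X\times X)_{(p)}$, with $X$ smooth and projective over $k$. It is killed by a power of $p$. Localization at $p$ is bijective on $p$-primary torsion, so $\pi$ comes from a unique $p$-primary torsion element of $\Omega^*(X\times X)$. This element, which we again call $\pi$, is an idempotent killed by powers of $v_0,\ldots,v_{n-1}$. No power of $v_n$ kills $\pi$, because $v_n$ acts invertibly on $E_*(N)\neq0$.

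The pair $(X,\pi)$ and the finitely many relations $\pi^2=\pi$, $v_i^s\pi=0$ descend to a number field $F_0$. Regard $X$ as a $\Q$-scheme, push $\pi$ forward along $X\times_{F_0}X\to X\times_\Q X$, and extend scalars to $F$. This gives an $\Omega^*$-motive over $F$ killed by the same powers of $v_0,\ldots,v_{n-1}$. Let $N$ now denote its Chow motive.

Over $\bar F$, our $\Omega^*$-motive has the base-extension of the original $(X,\pi)$ as a summand. As $k$ is algebraically closed, extension from $k$ to $\bar F$ is injective on $\Omega^*$, by spreading out and restricting to a $k$-point. Hence $\sqrt{\Ann(N)}$ contains $I(p,n)$ and does not contain $v_n$. Since this radical is a finite intersection of Landweber ideals \cite{Vishik1}, it is $I(p,n)$.
\end{proof}

For a ring homomorphism $\L\to\Lambda$, the cobordism lifting of a Chow motive defines a motive for the theory $\Omega^*\otimes_\L\Lambda$. Taking $\Lambda=\F_p[v_m^{\pm1}]$ gives its Morava $K(m)$-motive. Taking $\Lambda=\Z[\beta^{\pm1}]$, with the multiplicative group law, gives its $K$-motive \cite[Theorem 1.2.18]{LevineMorel}.

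\begin{cor} For each prime $p$ and each $n\ge2$, there is an integral Chow motive over $\C$ whose $K$-motive and whose $K(m)$-motives for $1\le m<n$ are zero, while its $K(n)$-motive and its singular cohomology with $\F_p$-coefficients are non-zero.
\end{cor}

\begin{proof} Take the extension to $\C$ of the motive $(X,\pi)$ over $k$ constructed above. Its $K(m)$-motive vanishes for $m<n$, since a power of $v_m$ kills $\pi$. The multiplicative group law has height one, so any powers of $p$ and $v_1$ together generate the unit ideal of $\Z[\beta^{\pm1}]$. Thus the $K$-motive vanishes as well.

The action of $\Omega^*(X\times X)$ on $E_*(M(X))$ factors through $\Omega^*(X\times X)\otimes_\L K(n)_*$, and $\pi$ acts non-trivially. Hence the $K(n)$-motive is non-zero. Finally, the term $\mathcal E^2(N)$ in the proof of proposition~\ref{prop:N} is non-zero, and it is the mod $p$ singular homology of the motive with $v_n^{\pm1}$ adjoined.
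\end{proof}

\begin{rem} The tensor power in proposition~\ref{prop:N} makes the dimension of $X$ very large. Our construction does not determine the least dimension in which a given level occurs, for which \cite{Vishik1} gives a lower bound.
\end{rem}

\end{document}
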